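\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{titlesec}

\titlelabel{\thetitle.\quad}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\numberwithin{equation}{section}
\setenumerate{label={(\arabic*)}}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\mcF{\mathcal F}
\def\mcT{\mathcal T}
\def\mcV{\mathcal V}
\def\mcW{\mathcal W}
\def\mcX{\mathcal X}
\def\mcY{\mathcal Y}
\def\mcZ{\mathcal Z}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\op{\mathrm{op}}
\def\Ab{\mathrm{Ab}}
\def\Vect{\mathrm{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\fp}{\operatorname{mod}}
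\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\limone}{\varprojlim\nolimits^{1}}

\begin{document}

\title{Completeness of the induced cotorsion pairs beyond rooted quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\A,\B)$ be a complete cotorsion pair in a complete and cocomplete abelian category $\C$ with enough projectives and injectives. Holm and J{\o}rgensen asked whether the cotorsion pairs it induces in $\Rep(Q,\C)$ are complete. For each of the four induced pairs, we determine the quivers $Q$ for which this is always so. The pair $(\Phi(\A),\Phi(\A)^\perp)$ is complete for all hereditary $(\A,\B)$ if and only if $Q$ is \emph{left scattered}. This condition holds for every left rooted quiver and for every quiver with finitely many arrows into each vertex, so it allows loops and oriented cycles. The same pair is complete for all $(\A,\B)$ if and only if $Q$ is left rooted. The pair $({}^\perp\Rep(Q,\B),\Rep(Q,\B))$ is always complete if and only if $Q$ is left rooted, with or without the hereditary hypothesis. The other two pairs are dual.
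\end{abstract}

\section{Introduction}

Let $\C$ be a complete and cocomplete abelian category with enough projectives and enough injectives. We call such a category \emph{admissible}; its products and coproducts are automatically exact. By \cite[Theorem 7.4]{HJ19}, for any quiver $Q$, a cotorsion pair $(\A,\B)$ in $\C$ gives four cotorsion pairs in the category $\Rep(Q,\C)$ of representations:
\begin{enumerate}[label=(\roman*)]
\item $({}^\perp\Rep(Q,\B),\Rep(Q,\B))$,
\item $(\Phi(\A),\Phi(\A)^\perp)$,
\item $(\Rep(Q,\A),\Rep(Q,\A)^\perp)$,
\item $({}^\perp\Psi(\B),\Psi(\B))$.
\end{enumerate}
The notation is recalled in \ref{notation}. The pairs (i) and (ii) agree when $Q$ is left rooted, and (iii) and (iv) agree when $Q$ is right rooted \cite[Theorem 7.9]{HJ19}. Holm and J{\o}rgensen asked in \cite[Question 7.7]{HJ19} whether completeness passes from $(\A,\B)$ to the induced pairs.

Odaba\c{s}{\i} \cite{Oda19} proved that (ii) is complete if $Q$ is left rooted and $(\A,\B)$ is complete and hereditary, and dually for (iv). That paper also treats one quiver which is not rooted, the infinite line $A_\infty^\infty$, when $\C$ is a module category. Di, Li, Liang and Xu \cite[Theorem A]{DLLX21} removed the hereditary hypothesis for rooted quivers. The assumptions on $\C$ were weakened in \cite{AM23}, and the rooted case was extended to linear Reedy categories and their generalizations in \cite{DS24,DLL26}. In the completeness theorems for quivers obtained in these later works, the quiver is still rooted.

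Here we consider arbitrary quivers. We call $Q$ \emph{left scattered} if its vertices can be labelled by ordinals so that the label never decreases along an arrow, and each vertex receives only finitely many arrows from vertices with its own label. We call $Q$ \emph{right scattered} if $Q^\op$ is left scattered. Left rooted quivers, finite quivers and $A_\infty^\infty$ are all left scattered.

The paper is arranged as follows. Sections 2 and 3 contain what is needed on quivers and on cotorsion pairs. Section 4 proves the positive result.

\medskip
\textbf{Theorem \ref{complete}} (for complete and cocomplete $\C$)\textbf{:}
Let $(\A,\B)$ be a complete hereditary cotorsion pair in $\C$.
\begin{enumerate}
\item If $Q$ is left scattered and $\C$ has enough injectives, then $(\Phi(\A),\Phi(\A)^\perp)$ is complete.
\item If $Q$ is right scattered and $\C$ has enough projectives, then $({}^\perp\Psi(\B),\Psi(\B))$ is complete.
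\end{enumerate}

The hypothesis on injectives does not appear in the rooted case. If coproducts are exact, it is necessary for every quiver which is not left rooted; see Proposition \ref{injectives}.

Section 5 collects some constructions of abelian categories. In Section 6 we use them to build three counterexamples, which complete the following classification.

\medskip
\textbf{Theorem \ref{classification}:}
Let $Q$ be a quiver, and let $\C$ range over the admissible categories.
\begin{enumerate}
\item The pair (ii) is complete for every complete hereditary $(\A,\B)$ if and only if $Q$ is left scattered.
\item The pair (ii) is complete for every complete $(\A,\B)$ if and only if $Q$ is left rooted.
\item The pair (i) is complete for every complete $(\A,\B)$ if and only if it is complete for every complete hereditary $(\A,\B)$, if and only if $Q$ is left rooted.
\end{enumerate}
The same holds for (iv) and (iii) in place of (ii) and (i), with `right' in place of `left'.

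\medskip
In particular, the question of Holm and J{\o}rgensen has a negative answer already for one loop. The categories in our counterexamples are locally small, and no additional set-theoretic axiom is used. They are built from finitely presented functors on large categories. We do not decide whether there are also counterexamples in which $\C$ is the category of modules over a ring.

\section{Quiver representations}

All categories are locally small, and $\C$ is always abelian.

\subsection{}\label{notation}
An arrow or path $w$ of a quiver $Q=(Q_0,Q_1)$ has source $s(w)$ and target $t(w)$. Paths are composed from right to left, $Q(i,j)$ is the set of paths from $i$ to $j$, and $e_i$ is the trivial path at $i$. We write $Q_1^{*\to i}$ and $Q_1^{i\to *}$ for the sets of arrows ending and starting at $i$. When the (co)products exist, a representation $X$ has canonical morphisms
$$\varphi_i^X:\bigoplus_{a\in Q_1^{*\to i}}X(s(a))\to X(i),\qquad
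\psi_i^X:X(i)\to\prod_{a\in Q_1^{i\to *}}X(t(a)).$$
Put $c_i(X)=\Coker\varphi_i^X$. For a class $\mcX$ of objects of $\C$, set
\begin{align*}
\Rep(Q,\mcX)&=\{X\mid X(i)\in\mcX\text{ for all }i\},\\
\Phi(\mcX)&=\{X\mid \varphi_i^X\text{ is monic and }c_i(X)\in\mcX\text{ for all }i\},\\
\Psi(\mcX)&=\{X\mid \psi_i^X\text{ is epic and }\Ker\psi_i^X\in\mcX\text{ for all }i\}.
\end{align*}
The identification $\Rep(Q,\C)^\op=\Rep(Q^\op,\C^\op)$ exchanges $\Phi$ and $\Psi$, so we prove only one of two dual statements.

If $\C$ has coproducts, evaluation at $i$ has a left adjoint $f_i$, where $f_i(C)(j)=C^{(Q(i,j))}$; see \cite[Theorem 3.7]{HJ19}. A coproduct of representations $f_i(C)$ will be called \emph{free}. Free representations have split monic $\varphi_j$, and every representation is a quotient of a free one. A free representation on projective objects is projective. Dually, if $\C$ has products and enough injectives, then $\Rep(Q,\C)$ has enough injectives.

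\subsection{Scattered quivers.}
A quiver is \emph{left rooted} if it has no infinite sequence $\cdots\to\bullet\to\bullet$ of arrows, repetitions allowed \cite[Proposition 3.6]{EOT04}. It is \emph{target-finite} if every $Q_1^{*\to i}$ is finite.

Let $d$ be an ordinal-valued function on $Q_0$ with $d(s(a))\le d(t(a))$ for all arrows $a$. Call $a$ a \emph{level arrow} if equality holds. We say that $Q$ is \emph{left scattered} if $d$ can be chosen so that every vertex is the target of only finitely many level arrows.

\subsection{Example.}
A left rooted quiver has a function $d$ with no level arrows, namely the rank of the well-founded relation given by the arrows. For a target-finite quiver one can take $d=0$. The quiver with vertex set $\N$, a loop at each vertex, and infinitely many arrows $n\to n+1$ for each $n$ is left scattered, but is of neither type. One vertex with infinitely many loops is not left scattered. Neither is the acyclic quiver with infinitely many arrows $n+1\to n$ for each $n\in\N$.

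\medskip
The next lemma is analogous to Kechris's dichotomy between $\sigma$-bounded closed sets and superperfect trees \cite{Kec77}.

\subsection{Lemma.}\label{dichotomy}
A quiver $Q$ fails to be left scattered if and only if there is a nonempty set $S\subseteq Q_0$ with the following property: for every $i\in S$ there is $\ell\ge1$ such that infinitely many paths of length $\ell$ start in $S$ and end at $i$.

\begin{proof}
Suppose that both $d$ and $S$ exist, and take $i\in S$ with $d(i)$ minimal. Every path from $S$ to $i$ consists of level arrows. So there are finitely many of each length, a contradiction.

Suppose that no such $S$ exists. We define an increasing chain of sets $V_\alpha\subseteq Q_0$, each closed under predecessors. Put $V_0=\emptyset$ and take unions at limit ordinals. Let $V_{\alpha+1}$ consist of the vertices which receive only finitely many paths of each length from $Q_0\setminus V_\alpha$. This set is closed under predecessors and contains $V_\alpha$. By assumption it is strictly larger than $V_\alpha$ unless $V_\alpha=Q_0$. Hence each vertex $i$ lies in $V_{\alpha+1}\setminus V_\alpha$ for a unique $\alpha=:d(i)$. The function $d$ does not decrease along arrows. The level arrows into $i$ start in $Q_0\setminus V_{d(i)}$, so there are finitely many.
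\end{proof}

\subsection{Towers.}\label{towers}
A \emph{tower} $N$ is a sequence of morphisms $t_n:N_{n+1}\to N_n$, $n\in\N$. Suppose that $Q$ is not left rooted, and fix arrows $a_n:i_{n+1}\to i_n$ for $n\in\N$. If $\C$ has products and coproducts, a tower $N$ gives two representations of $Q$, with
$$N^\oplus(j)=\bigoplus_{i_n=j}N_n,\qquad N^\Pi(j)=\prod_{i_n=j}N_n .$$
In both, an arrow $a$ acts by the matrix whose entries are $t_n:N_{n+1}\to N_n$ for those $n$ with $a_n=a$, and zero elsewhere. Write $\iota_n$ and $\pr_n$ for the injection of and the projection to $N_n$. For $N'=N^\oplus$ or $N'=N^\Pi$, and $a\in Q_1^{*\to i_n}$, we have
\begin{equation}\label{push}
N'(a_n)\iota_{n+1}=\iota_nt_n,\qquad
\pr_nN'(a)=\begin{cases}t_n\pr_{n+1}&\text{if }a=a_n,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $N$ is a direct summand of the tower formed by the $N'(i_n)$ and $N'(a_n)$.

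\section{Cotorsion pairs}

\subsection{}
Orthogonal classes are taken with respect to Yoneda $\Ext^1$. A \emph{cotorsion pair} is a pair $(\A,\B)$ with $\A^\perp=\B$ and ${}^\perp\B=\A$. It is \emph{hereditary} if $\Ext^n(\A,\B)=0$ for all $n\ge1$.

An \emph{$\mcX$-precover} of $C$ is a morphism $X\to C$ with $X\in\mcX$, through which every morphism from an object of $\mcX$ to $C$ factors. An epimorphism $X\to C$ with $X\in\mcX$ and kernel in $\mcX^\perp$ is a precover, and is called \emph{special}. (Special) \emph{preenvelopes} are dual. A cotorsion pair is \emph{complete} if every object has a special $\A$-precover and a special $\B$-preenvelope.

The three lemmas below are well known. We include the short proofs to make clear that they hold in any abelian category. For the first, see \cite{Hov02}.

\subsection{Lemma.}\label{lifting}
\begin{enumerate}
\item Let $u:U\to V$ be monic and $p:Y\to Z$ be epic, with $\Ext^1(\Coker u,\Ker p)=0$. Then every commutative square from $u$ to $p$ has a diagonal $V\to Y$ making both triangles commute.
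\item If $(\A,\B)$ is a complete cotorsion pair, every morphism factors as a monomorphism with cokernel in $\A$ followed by an epimorphism with kernel in $\B$.
\end{enumerate}

\begin{proof}
(1) The square embeds $U$ in $P=V\times_ZY$, and $0\to\Ker p\to P/U\to V/U\to0$ splits. Since $P=V\times_{V/U}P/U$, we get a section of $P\to V$ extending $U\to P$. Compose it with $P\to Y$.

(2) Given $X\to Y$, choose an epimorphism $A\to Y$ with $A\in\A$. Push out the sequence $0\to K\to X\oplus A\to Y\to0$ along a special $\B$-preenvelope of $K$. The new middle term gives the factorization.
\end{proof}

\subsection{Salce's Lemma.}\label{salce}
Let $\mcX$ be closed under direct summands, and suppose that every object has a special $\mcX$-precover. Then $(\mcX,\mcX^\perp)$ is a cotorsion pair. It is complete if the category has enough injectives.

\begin{proof}
A special precover of an object of ${}^\perp(\mcX^\perp)$ splits, which gives the first claim. For the second, embed $C$ in an injective $I$ and pull back $0\to C\to I\to I/C\to0$ along a special precover of $I/C$.
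\end{proof}

\subsection{Dual Eklof Lemma.}\label{eklof}
Let $(K_\alpha)_{\alpha\le\lambda}$ be an inverse system with $K_0=0$ and $K_\beta=\varprojlim_{\alpha<\beta}K_\alpha$ at limit ordinals. If every $K_{\alpha+1}\to K_\alpha$ is epic with kernel in $\mcX^\perp$, then $K_\lambda\in\mcX^\perp$.

\begin{proof}
We argue by lifting, as in \cite{PR17}. Given $0\to K_\lambda\to Y\to X\to0$ with $X\in\mcX$, construct compatible morphisms $Y\to K_\alpha$ extending $K_\lambda\to K_\alpha$. Use Lemma \ref{lifting}(1) at successor ordinals and the universal property at limit ordinals. For $\alpha=\lambda$ we get a retraction.
\end{proof}

\section{Completeness for scattered quivers}

In this section $(\A,\B)$ is a cotorsion pair in $\C$, and $\C$ has the coproducts indexed by subsets of $Q_1^{*\to i}$ for every vertex $i$. They need not be exact.

\subsection{Lemma.}\label{stalks}
If $B\in\Rep(Q,\B)$ and $B(a)=0$ for all arrows $a$, then $B\in\Phi(\A)^\perp$.

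\begin{proof}
This is implicit in \cite[Section 7]{HJ19}. Consider $0\to B\to Y\xrightarrow{p}X\to0$ with $X\in\Phi(\A)$. Each $Y(a)$ vanishes on $B(s(a))$, so $Y(a)=y_a\,p(s(a))$ for some $y_a:X(s(a))\to Y(t(a))$, and $p(t(a))\,y_a=X(a)$. Lemma \ref{lifting}(1), applied to $\varphi_i^X$ and $p(i)$, gives a section $\sigma_i$ of $p(i)$ with $\sigma_iX(a)=y_a$ for all $a\in Q_1^{*\to i}$. Then $Y(a)\sigma_{s(a)}=y_a=\sigma_{t(a)}X(a)$, so $\sigma$ splits $p$.
\end{proof}

For a target-finite quiver $Q$, define an endofunctor $F$ of $\C^{Q_0}$ by
$$(FX)_i=\bigoplus_{a\in Q_1^{*\to i}}X_{s(a)}.$$
A representation is the same as an object $X$ with a morphism $FX\to X$. The sums are finite, so $F$ is exact, preserves limits, and preserves the class $\B^{Q_0}$.

The next lemma is the main step. It builds a tower of extensions in which the cokernel does not change, so that the cokernel still lies in $\A$ in the limit. Lifting an extension by the vanishing of $\Ext^2$ is the device of \cite{AA02}, and it is combined with an inverse limit in \cite[Section 5]{Oda19} for $A_\infty^\infty$. The object $M$ will record the arrows which come from lower levels.

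\subsection{Lemma.}\label{level}
Let $Q$ be target-finite, let $\C$ have countable products, and let $(\A,\B)$ be complete and hereditary. Given $u:M\oplus FX\to X$ in $\C^{Q_0}$, there are morphisms $v:M\oplus FE\to E$ and $p:E\to X$ such that:
\begin{enumerate}
\item $v$ is monic with cokernel in $\A^{Q_0}$;
\item $p$ is epic and $pv=u(1\oplus Fp)$;
\item if $X$ and $E$ are made representations by restricting $u$ and $v$, then $\Ker p$ is the limit of a tower of epimorphisms $\cdots\to K_1\to K_0=0$ in $\Rep(Q,\C)$, whose kernels have values in $\B$ and zero arrows.
\end{enumerate}

\begin{proof}
Put $X_0=X$. By Lemma \ref{lifting}(2), $u=r_0l_0$, where $l_0:M\oplus FX_0\to X_1$ is monic with cokernel $A\in\A^{Q_0}$, and $r_0:X_1\to X_0$ is epic with kernel $B\in\B^{Q_0}$. We construct exact sequences
$$\mathbb E_n:\quad 0\to M\oplus FX_n\xrightarrow{\ l_n\ }X_{n+1}\to A\to0$$
and epimorphisms $r_n:X_{n+1}\to X_n$ with kernel $F^nB$, such that $(1\oplus Fr_{n-1},\,r_n,\,\id_A)$ is a morphism $\mathbb E_n\to\mathbb E_{n-1}$ for $n\ge1$.

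Suppose that $\mathbb E_{n-1}$ and $r_{n-1}$ are given. Then $1\oplus Fr_{n-1}$ is epic with kernel $F^nB\in\B^{Q_0}$. Since $\Ext^2(A,F^nB)=0$, the map
$$\Ext^1(A,M\oplus FX_n)\to\Ext^1(A,M\oplus FX_{n-1})$$
is surjective. A preimage of $\mathbb E_{n-1}$ gives $\mathbb E_n$ and $r_n$. By the Snake Lemma, $r_n$ is epic with kernel $F^nB$.

Let $E=\varprojlim X_n$, with projections $p_n$. An epimorphism onto $X_n$ from an object of $\A^{Q_0}$ lifts successively along $r_n,r_{n+1},\dots$, and hence factors through $p_n$. So each $p_n$ is epic. As $F$ preserves limits, the limit of the $\mathbb E_n$ is an exact sequence
$$0\to M\oplus FE\xrightarrow{\ v\ }E\to A.$$
Its last morphism is the composite of the epimorphisms $E\to X_1\to A$. This proves (1).

Put $u_n=r_nl_n:M\oplus FX_n\to X_n$, so $u_0=u$. From $p_{n+1}v=l_n(1\oplus Fp_n)$ we get $p_nv=u_n(1\oplus Fp_n)$. Thus $p=p_0$ satisfies (2). For $n\ge1$ we have
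$$u_n=l_{n-1}(1\oplus Fr_{n-1}).$$
Hence $r_{n-1}u_n=u_{n-1}(1\oplus Fr_{n-1})$, and $u_n$ vanishes on $F(\Ker r_{n-1})$. So the $X_n$ form a tower of representations with limit $E$, and all arrows act as zero on $\Ker r_{n-1}$. Taking $K_n=\Ker(X_n\to X_0)$ gives (3).
\end{proof}

\subsection{Theorem.}\label{complete}
Let $Q$ be left scattered, let $\C$ have countable products, and let $(\A,\B)$ be complete and hereditary. Then $(\Phi(\A),\Phi(\A)^\perp)$ is a cotorsion pair, and every representation has a special $\Phi(\A)$-precover. If $\C$ has products and enough injectives, this cotorsion pair is complete. The dual statements hold for right scattered quivers and $({}^\perp\Psi(\B),\Psi(\B))$.

\begin{proof}
Fix a function $d$ as in the definition, and a representation $X$. We construct $p:E\to X$ by transfinite recursion on the values of $d$. Suppose that it is defined on the full subquiver where $d<\alpha$. The full subquiver $Q^\alpha$ where $d=\alpha$ is target-finite, and its arrows are level arrows. For a vertex $i$ of $Q^\alpha$, let
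$$M_i=\bigoplus_{a\in Q_1^{*\to i},\ d(s(a))<\alpha}E(s(a)).$$
Let $u_i:M_i\oplus(FX)_i\to X(i)$ have components $X(a)\,p(s(a))$ on $M_i$, and $X(a)$ for the level arrows. Lemma \ref{level} for $Q^\alpha$ defines $E(i)$ and $p(i)$, and the components of $v_i$ define $E(a)$ for all $a\in Q_1^{*\to i}$. Then $\varphi_i^E=v_i$, and $p$ commutes with these arrows. At the end of the recursion, $E\in\Phi(\A)$ and $p$ is epic.

Let $K=\Ker p$. Write $K^\alpha$ and $K^{<\alpha}$ for the restrictions of $K$ to the full subquivers where $d=\alpha$ and $d<\alpha$, extended by zero to $Q$. By Lemmas \ref{level}(3), \ref{stalks} and \ref{eklof}, $K^\alpha\in\Phi(\A)^\perp$. Since $d$ does not decrease along arrows, the $K^{<\alpha}$ form an inverse system of quotients of $K$, with exact sequences
$$0\to K^\alpha\to K^{<\alpha+1}\to K^{<\alpha}\to0.$$
The system starts at $0$ and reaches $K$. It is continuous at limit ordinals, as one checks at each vertex. Lemma \ref{eklof} gives $K\in\Phi(\A)^\perp$, so $p$ is a special precover. The remaining claims follow from Lemma \ref{salce} and \ref{notation}.
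\end{proof}

\subsection{Remark.}
If there are no level arrows, then $F=0$ and the tower in Lemma \ref{level} is constant from $X_1$ on. Neither products nor the hereditary hypothesis are then used. This recovers the special precovers for left rooted quivers found in \cite{Oda19,DLLX21,AM23}.

\subsection{Proposition.}\label{injectives}
Suppose that $\C$ has products and exact coproducts, and that $Q$ is not left rooted. If $(\Phi(\A),\Phi(\A)^\perp)$ is a complete cotorsion pair, then $\C$ has enough injectives.

\begin{proof}
Take $a_n:i_{n+1}\to i_n$ as in \ref{towers}, and let $P(j)=\varinjlim_nQ(i_n,j)$, with transition maps $w\mapsto wa_n$. Composition gives a bijection $\coprod_{a\in Q_1^{*\to j}}P(s(a))\to P(j)$. Therefore $(TC)(j)=C^{(P(j))}$ defines an exact functor $T:\C\to\Rep(Q,\C)$ with values in $\Phi(0)\subseteq\Phi(\A)$. Since $TC=\varinjlim f_{i_n}(C)$, we have
$$\Hom(TC,Y)\cong\Hom(C,\varprojlim Y(i_n)).$$
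For $Y\in\Phi(\A)^\perp$ the left side is exact in $C$, so $\varprojlim Y(i_n)$ is injective. By completeness, $TC$ embeds in such a $Y$. The corresponding morphism $C\to\varprojlim Y(i_n)$ is monic, because its composite to $Y(i_0)$ is.
\end{proof}

\section{Some large abelian categories}

For an additive category $\mcW$, let $\fp\mcW$ be the category of finitely presented functors $\mcW^\op\to\Ab$. Its objects are the functors $\Coker hf$, where $f:W_1\to W_0$ is a morphism of $\mcW$ and $hW=\Hom(-,W)$. It is locally small. If $\mcW$ has kernels, then $\fp\mcW$ is abelian, with kernels and cokernels computed objectwise \cite{Fre66,Aus66}. Each object then has a projective resolution
\begin{equation}\label{resolution}
0\to h(\Ker f)\to hW_1\to hW_0\to\Coker hf\to0.
\end{equation}
The following facts are standard; for the statement on injectives see also \cite{Gen91}.

\subsection{Lemma.}\label{freyd}
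Let $\mcW$ be a complete and cocomplete additive category.
\begin{enumerate}
\item The category $\fp\mcW$ is complete and cocomplete and has enough projectives. Its limits are computed objectwise, and $h$ preserves limits and coproducts.
\item An additive functor $G$ from $\mcW$ to an abelian category which preserves kernels extends along $h$ to an exact functor on $\fp\mcW$.
\item If $\mcW$ is abelian, then $h$ has an exact left adjoint $\Lambda$, and $\Lambda h\cong\id$.
\item If $\mcW$ is abelian with enough injectives, then $\fp\mcW$ is admissible, and $h$ preserves injectives.
\end{enumerate}

\begin{proof}
(1) Products in $\Ab$ are exact, so the objectwise product of functors $\Coker hf_j$ is $\Coker h(\prod f_j)$. For the same reason, every finitely presented functor sends coproducts in $\mcW$ to products. By Yoneda's Lemma, $h$ preserves coproducts. Hence $\Coker h(\bigoplus f_j)$ is the coproduct of the $\Coker hf_j$.

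(2) The right exact extension sends $\Coker hf$ to $\Coker Gf$. Its first left derived functor vanishes by \eqref{resolution}.

(3) Apply (2) to the identity, and note that $\Hom(\Coker hf,hW)=\Hom(\Coker f,W)$.

(4) Let $J_1\to J_0$ be a morphism between injectives, and put $I=\Coker(hJ_1\to hJ_0)$. As a cokernel of exact functors on $\mcW^\op$, $I$ is right exact. By \eqref{resolution} and Yoneda's Lemma, $\Ext^1(-,I)=0$. So $I$ is injective; the case $J_1=0$ shows that $hJ_0$ is injective.

Given $f:W_1\to W_0$, embed $W_1$ in an injective $J_1$, and embed the pushout of $J_1\leftarrow W_1\to W_0$ in an injective $J_0$. The square formed by $W_1,W_0,J_1,J_0$ is a pullback, and so is its image under $h$. Hence $\Coker hf\to I$ is monic.
\end{proof}

\subsection{Trivial extensions.}\label{trivial}
From now on $k=\mathbb F_2$, $\Vect$ is the category of $k$-vector spaces, and $DV=V^{**}$. For an infinite-dimensional space, dimension and cardinality agree. For $V'\subseteq V$ we regard $DV'$ as a subspace of $DV$.

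Let $\mcV$ be $\Vect$ or $\Vect^\op$, and let $H$ be an additive endofunctor of $\mcV$. It is automatically exact. The \emph{trivial extension} $\mcV\ltimes H$ of \cite{FGR75} has as objects the pairs $(X,\mu:HX\to X)$ with $\mu\circ H\mu=0$. Its limits and cokernels are computed in $\mcV$, so it is a complete abelian category. The forgetful functor has a left adjoint $X\mapsto X\oplus HX$, whose structure morphism is the identity on $HX$ and zero on $H^2X$. These objects are projective, their coproducts exist, and every object is the cokernel of a morphism between two of them. Thus $\mcV\ltimes H$ is cocomplete and has enough projectives.

\subsection{Lemma.}\label{counting}
For every infinite cardinal $\lambda$ there are an infinite-dimensional space $L$ and a linear map $\sigma:DL\to L$ which is injective on $DL'$ for each subspace $L'\subseteq L$ of dimension at most $\lambda$.

\begin{proof}
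Take $L$ of dimension $\kappa=2^{2^\lambda}$. There are at most $\kappa^\lambda=\kappa$ such subspaces $L'$, and $|DL'|\le\kappa$ for each. So the sum of all the $DL'$ embeds in $L$. Extend such an embedding to $DL$.
\end{proof}

\section{Quivers for which completeness fails}

We construct three admissible categories, each with a complete cotorsion pair. Neither the categories nor the pairs depend on the quiver. In each case even ordinary precovers or preenvelopes fail to exist.

\subsection{Proposition.}\label{first}
There is an admissible category $\C_1$ such that, for every quiver $Q$ which is not left scattered, some representation of $Q$ has no $\Phi(\C_1)$-precover. Hence the pair (ii) induced by the complete hereditary cotorsion pair $(\C_1,\Inj\C_1)$ is not complete.

\begin{proof}
Let $HV=(DV)^{(\N)}$, $\mcY=\Vect\ltimes H$ and $\C_1=\fp(\mcY^\op)$. By \ref{trivial} and Lemma \ref{freyd}, $\C_1$ is admissible. Both $h$ and $\Lambda$ preserve coproducts and monomorphisms, so they carry $\Phi(\mcY^\op)$ and $\Phi(\C_1)$ into each other. Thus $\Lambda$ takes a $\Phi(\C_1)$-precover of $hX$ to a $\Phi(\mcY^\op)$-precover of $X$. By duality, it suffices to find $X\in\Rep(Q^\op,\mcY)$ with no $\Psi(\mcY)$-preenvelope.

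For the rest of the proof, paths are paths of $Q^\op$. Lemma \ref{dichotomy} gives a nonempty set $S$ of vertices and, for each $i\in S$, distinct paths $w_{i,n}$, $n\in\N$, from $i$ into $S$, of a common length $\ell_i\ge1$.

Let $L_0=k^{(\N)}$. Let $X$ have the value $(L_0^{(\N)},0)$ at every vertex, with zero arrows. Suppose that $X\to E^0$ is a $\Psi(\mcY)$-preenvelope. Choose an infinite $\lambda$ with $\dim E^0(i)\le\lambda$ for all $i$. Take $L$ and $\sigma$ from Lemma \ref{counting}, and embed $L_0$ in $L$.

\emph{Step 1: a representation in $\Psi(\mcY)$.}
Let $K=L^{(\N)}$, with injections $\varepsilon_m:L\to K$. Call a family of elements of $K$ \emph{bounded} if it lies in $\varepsilon_0L+\dots+\varepsilon_mL$ for some $m$. In $K^\N$, the subspace of bounded sequences meets the subspace $\{(\varepsilon_nl)_n\mid l\in L\}$ only in zero. So there is a linear map $\rho:K^\N\to L$ which kills bounded sequences and sends $(\varepsilon_nl)_n$ to $l$.

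Let $E(i)$ be the space of all functions from the set of paths starting at $i$ to $K$, and put $(E(a)x)(w)=x(wa)$. Each $\psi_i^E$ is surjective. Define $\rho_i:E(i)\to L$ by
$$\rho_i(x)=\rho\bigl((x(w_{i,n}))_n\bigr)\quad\text{for }i\in S,\qquad \rho_i=0\quad\text{for }i\notin S.$$
Define $\mu_i:HE(i)\to E(i)$ by
$$\mu_i\bigl((\xi_m)_m\bigr)(w)=\sum_m\varepsilon_m\,\sigma\Bigl(D\bigl(\rho_{t(w)}E(w)\bigr)(\xi_m)\Bigr).$$
The formula gives $E(a)\mu_i=\mu_j\,H(E(a))$ for each arrow $a:i\to j$. Only finitely many $\xi_m$ are nonzero, so every function in the image of $\mu_i$ is bounded. Hence $\rho_{t(w)}E(w)\mu_i=0$ for all $w$, and therefore $\mu_i\circ H\mu_i=0$. We have shown that $E\in\Psi(\mcY)$.

Identify $K$ with the functions in $E(i)$ supported at $e_i$. All $E(a)$ and $\rho_i$ vanish on $K$, so $\mu_i$ vanishes on $HK$. Thus the inclusions $L_0^{(\N)}\subseteq K\subseteq E(i)$ form a morphism $X\to E$. It factors through a morphism $E^0\to E$, whose image we call $E'$. Then $E'$ contains $X$, and $\dim E'(i)\le\lambda$. Since products of surjections are surjective, $E'\in\Psi(\mcY)$. By iteration, $E'(i)\to\prod_wE'(t(w))$ is surjective, where $w$ runs over the paths of any fixed length starting at $i$.

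\emph{Step 2: the contradiction.}
Put $K_i=\{x(e_i)\mid x\in E'(i)\}$ and
$$L'=\{l\in L\mid \varepsilon_ml\in K_i\text{ for all }m\in\N\text{ and }i\in S\}.$$
Then $L_0\subseteq L'$ and $\dim L'\le\lambda$. Fix $i\in S$. For $l\in L'$, choose $x_n\in E'(t(w_{i,n}))$ with value $\varepsilon_nl$ at the trivial path. By the surjectivity just noted, there is $x\in E'(i)$ with $E(w_{i,n})x=x_n$ for all $n$. Then $x(w_{i,n})=\varepsilon_nl$, so $\rho_i(x)=l$. Hence there is a linear map $\tau:L'\to E'(i)$ such that $\rho_i\tau$ is the inclusion of $L'$ in $L$.

Let $\xi\in DL'$ and $m\in\N$. Apply $\mu_i$ to the element of $HE'(i)$ which has $D\tau(\xi)$ in position $m$ and zero elsewhere. The result lies in $E'(i)$, and its value at $e_i$ is $\varepsilon_m\sigma(\xi)$. As $i$ and $m$ were arbitrary, $\sigma(\xi)\in L'$. So $\sigma$ embeds $DL'$ in $L'$. This is impossible, because $L'$ is infinite-dimensional.
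\end{proof}

The cotorsion pair in the next example is the analogue of the tilting pair generated by the projective-injective modules over an Auslander algebra; compare \cite{CBS17}.

\subsection{Proposition.}\label{second}
There is a complete hereditary cotorsion pair $(\A,\B)$ in an admissible category $\C_2$ such that, for every quiver $Q$ which is not left rooted, some representation of $Q$ has no $\Rep(Q,\B)$-preenvelope.

\begin{proof}
\emph{Step 1: the cotorsion pair.}
Let $\mcZ$ be the category of pairs $(V,\delta:V\to DV)$ with $D\delta\circ\delta=0$. It is opposite to a trivial extension of $\Vect^\op$. By \ref{trivial}, it is complete, cocomplete and abelian, and every object embeds in an injective object
$$GV=V\oplus DV,\qquad \delta(v,\xi)=(\xi,0).$$
Here $G$ is right adjoint to the forgetful functor. In particular $\Hom((k,0),GV)=V$, and the morphisms $GV\to GV'$ are exactly the maps
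\begin{equation}\label{matrix}
(v,\xi)\mapsto\bigl(f(v)+g(\xi),\,Df(\xi)\bigr),\qquad f:V\to V',\quad g:DV\to V'.
\end{equation}

Let $\C_2=\fp\mcZ$, and let $\B$ be the class of quotients of the injective objects $hGV$. It is closed under quotients and products. Given $N\in\C_2$, choose an epimorphism $hZ\to N$ and a monomorphism $Z\to GV$. The pushout gives an exact sequence
$$0\to N\to N'\to hGV/hZ\to0,\qquad N'\in\B.$$
The last term has projective dimension at most one. It is therefore left orthogonal to all quotients of injectives, and lies in $\A:={}^\perp\B$. By the dual of Lemma \ref{salce}, $(\A,\B)$ is a complete cotorsion pair. It is hereditary by dimension shifting, since $\B$ contains the injectives and is closed under quotients.

\emph{Step 2: reduction to towers.}
Take $a_n:i_{n+1}\to i_n$ as in \ref{towers}. Put $P=h(k,0)$, and suppose that $\bigoplus_nf_{i_n}(P)\to E$ is a $\Rep(Q,\B)$-preenvelope. It corresponds to morphisms $P\to E(i_n)$.

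Let $N$ be any tower in $\B$, with any morphisms $P\to N_n$. Compose them with $\iota_n$, apply the preenvelope property to $N^\Pi\in\Rep(Q,\B)$, and compose with $\pr_n$. By \eqref{push}, we get a morphism of towers $(E(i_n))_n\to N$ compatible with the morphisms from $P$.

Choose epimorphisms $hGV_n\to E(i_n)$. By projectivity, the morphisms $E(a_n)$ and $P\to E(i_n)$ lift to the objects $hGV_n$. As $h$ is fully faithful, we obtain a tower $J=(GV_n)_n$ in $\mcZ$ and elements $v_n\in V_n$ with the following property:
\begin{itemize}
\item[$(*)$] for every tower $J'=(GV'_n)_n$ in $\mcZ$ and all $v'_n\in V'_n$, some morphism $J\to J'$ sends each $v_n$ to $v_n'$.
\end{itemize}
By \eqref{matrix}, any such tower $J$ gives an exact sequence $0\to V\to J\to DV\to0$ of towers of vector spaces, naturally in $J$. So there is a natural connecting map
$$\partial_J:\varprojlim DV_n\to\limone V_n.$$

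\emph{Step 3: a tower violating $(*)$.}
Choose an infinite $\lambda\ge\dim V_0$, and take $L$ from Lemma \ref{counting}. Let $\varepsilon_m:L\to L^{(\N)}$ be the injections, and put $V'_n=\bigoplus_{m\ge n}\varepsilon_mL$. Since $V'_0\cong L$, there is a map $\sigma:DV_0'\to L$ which is injective on $DW$ for every subspace $W\subseteq V_0'$ of dimension at most $\lambda$. Define $GV'_{n+1}\to GV'_n$ by \eqref{matrix}, with $f$ the inclusion and $g$ the restriction of $\varepsilon_n\sigma$. Call this tower $J'$, and choose $v_n'\in V_n'\setminus V_{n+1}'$.

For $\xi\in\varprojlim DV_n'=\bigcap_nDV'_n$, the element $\partial_{J'}(\xi)$ is, up to sign, the class of $(\varepsilon_n\sigma(\xi))_n$. If this class is zero, there are $x_n\in V_n'$ with $x_n-x_{n+1}=\varepsilon_n\sigma(\xi)$. Then every coordinate of $x_0\in L^{(\N)}$ equals $\sigma(\xi)$, so $\sigma(\xi)=0$.

Take $J\to J'$ as in $(*)$, and let $W_n\subseteq V_n'$ be the image of $V_n$. Since $\dim W_0\le\lambda$, the previous paragraph shows that $\partial_{J'}$ is injective on $\varprojlim DW_n$. The functor
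$$V\longmapsto\varprojlim DV_n=(\varinjlim V_n^*)^*$$
is exact on towers, so $\varprojlim DV_n\to\varprojlim DW_n$ is surjective. By naturality of $\partial$, the subspace $\partial_{J'}(\varprojlim DW_n)$ lies in the image of $\limone W_n\to\limone V_n'$. Therefore
\begin{equation}\label{inequality}
\bigl|\varprojlim DW_n\bigr|\le\bigl|\limone W_n\bigr|.
\end{equation}

The spaces $W_n$ decrease, and $W_n$ contains the independent vectors $v'_m$ for $m\ge n$. So there are $n_0$ and an infinite cardinal $\nu$ with $\dim W_n=\nu$ for all $n\ge n_0$. As $\limone$ depends only on a tail of the tower, the right side of \eqref{inequality} is at most $\nu^{\aleph_0}\le2^\nu$.

By a recursion of length $\nu$, choose vectors $w_{n,\alpha}\in W_n$, for $n\ge n_0$ and $\alpha<\nu$, which together are linearly independent. For each subset $I\subseteq\nu$, choose a functional on $W_{n_0}$ whose value at $w_{n,\alpha}$ is $1$ exactly when $\alpha\in I$. These functionals remain distinct on every $W_n$. Hence $\dim\varinjlim W_n^*\ge2^\nu$, and the left side of \eqref{inequality} is at least $2^{2^\nu}$. This is a contradiction.
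\end{proof}

For the last example, call a tower \emph{epic} if all its transition morphisms are epic. In a module category, every tower has a largest epic subtower. We need a category in which this fails. The construction is suggested by the failure of the Mittag-Leffler theorem in general abelian categories, found by Neeman and Deligne \cite{Nee02}.

\subsection{Lemma.}\label{nolargest}
There are a complete and cocomplete abelian category $\mcZ$ with enough injectives and a tower in $\mcZ$ which has no largest epic subtower.

\begin{proof}
Let $\mcF=\fp(\Ab^\op)$, the category of finitely presented functors $\Ab\to\Ab$, and let $U=\Hom(\Z,-)$. Define subobjects of $U$ by $U_0=U$, $U_{\alpha+1}=2U_\alpha$, and intersections at limit ordinals. By Lemma \ref{freyd}(1), these exist and are computed objectwise. There are reduced abelian $2$-groups of every ordinal length, for instance the generalized Pr\"ufer groups \cite{Fuc73}. Hence $U_{\alpha+1}\ne U_\alpha$ for all $\alpha$.

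Let $\mcT$ be the category of abelian groups with no element of order $2$. It is reflective in $\Ab$, so it is complete and cocomplete. For an infinite regular cardinal $\kappa$ and $x\in\mcF$, put
$$\Gamma_\kappa x=\varinjlim_{\alpha<\kappa}\Hom(U_\alpha,x).$$
If $f:U_\alpha\to x$ satisfies $2f=0$, then $f$ vanishes on $U_{\alpha+1}$. So $\Gamma_\kappa$ is a functor $\mcF\to\mcT$. As the colimit is $\kappa$-filtered, $\Gamma_\kappa$ preserves limits of diagrams of size less than $\kappa$.

Let $\mcW$ be the following additive category. An object is a family
$$w=\bigl(x,\ (\theta_\kappa:\Gamma_\kappa x\to y_\kappa)_\kappa\bigr),\qquad x\in\mcF,\quad y_\kappa\in\mcT,$$
where $\kappa$ runs over the infinite regular cardinals and $\theta_\kappa$ is invertible for all sufficiently large $\kappa$. A morphism consists of morphisms $x\to x'$ and $y_\kappa\to y'_\kappa$ compatible with the $\theta_\kappa$. Up to isomorphism $\theta_\kappa$ is the identity for large $\kappa$, so an object is specified by a set of data. For large $\kappa$ the morphism $y_\kappa\to y_\kappa'$ is determined by $x\to x'$, so $\mcW$ is locally small.

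A small diagram $(w_j)$ has a limit, with components $\lim x_j$ and $\lim y_{j,\kappa}$. Indeed, its structure map is invertible once $\kappa$ exceeds the size of the diagram and all $\theta_{j,\kappa}$ are invertible. The diagram also has a colimit. Its first component is $x=\operatorname{colim}x_j$, and $y_\kappa$ is the pushout of
$$\Gamma_\kappa x\longleftarrow\operatorname{colim}\Gamma_\kappa x_j\longrightarrow\operatorname{colim}y_{j,\kappa},$$
where the colimits and the pushout are formed in $\mcT$. For large $\kappa$ the right arrow is invertible, and hence so is $\Gamma_\kappa x\to y_\kappa$.

Put $\mcZ=(\fp(\mcW^\op))^\op$. By the dual of Lemma \ref{freyd}, $\mcZ$ is a complete and cocomplete abelian category. It contains $\mcW$ as a full subcategory of injective objects, and every object embeds in one of these. The functor $w\mapsto x$ preserves cokernels, so it extends to an exact functor $\pi:\mcZ\to\mcF$.

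Let $M\in\mcW$ have $x=U$ and all $\theta_\kappa$ equal to the identity. We claim that the tower
$$\cdots\xrightarrow{\ 2\ }M\xrightarrow{\ 2\ }M$$
has no largest epic subtower in $\mcZ$.

Let $N_\kappa\in\mcW$ have $x=0$, $y_\kappa=\Z$, and all other components zero. Then $\Hom(N_\kappa,w)=y_\kappa$ has no element of order $2$, for every $w\in\mcW$. So multiplication by $2$ on $N_\kappa$ is epic in $\mcZ$. Let $u_\kappa:N_\kappa\to M$ correspond to the class of $\id_U$ in $\Gamma_\kappa U$. The image of $u_\kappa$, taken in every degree, is an epic subtower.

Suppose that an epic subtower $(M_n)_n$ contains all of these. The subobjects $\pi M_n\subseteq U$ satisfy $2\pi M_{n+1}=\pi M_n$. By induction on $\alpha$, all of them lie in every $U_\alpha$. Write $M_0=\Ker f$, where $f:M\to w$ and $w\in\mcW$. Choose $\kappa$ such that the structure map $\theta_\kappa$ of $w$ is invertible. The morphism $fu_\kappa$ is zero, and it corresponds to $\theta_\kappa([\pi f])\in y_\kappa$. Hence $[\pi f]=0$ in $\Gamma_\kappa(\pi w)$, which means that $\pi f$ vanishes on some $U_\alpha$. Then
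$$U_\alpha\subseteq\Ker\pi f=\pi M_0\subseteq U_{\alpha+1},$$
a contradiction.
\end{proof}

\subsection{Proposition.}\label{third}
There is a complete cotorsion pair $(\A,\B)$ in an admissible category $\C_3$ such that, for every quiver $Q$ which is not left rooted, some representation of $Q$ has no $\Phi(\A)$-precover.

\begin{proof}
Take $\mcZ$ from Lemma \ref{nolargest}, and denote the tower found there by $T$, with transition morphisms $t_n$. Let $\C_3$ be the category of chain complexes over $\fp\mcZ$. It is admissible because $\fp\mcZ$ is; sums of disks on projectives, respectively injectives, supply enough projectives and injectives. Write $C[n]$ for the complex with $C$ in degree $n$ and zero elsewhere. Put
$$\A=\{X\in\C_3\mid\Lambda H_0X=0\},\qquad\B=\A^\perp.$$

If $J\in\mcZ$ is injective, then so is $hJ$. Extensions with kernel $hJ[-1]$ are therefore degreewise split, and are classified by homotopy classes of chain maps to $hJ[0]$. So the connecting morphism in homology gives
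$$\Ext^1(X,hJ[-1])\cong\Hom(H_0X,hJ)\cong\Hom(\Lambda H_0X,J).$$
In particular $hJ[-1]\in\B$. Given $X$, choose a monomorphism $\Lambda H_0X\to J$ with $J$ injective, and let $0\to hJ[-1]\to X'\to X\to0$ be the corresponding extension. Applying $\Lambda$ to the exact sequence $0\to H_0X'\to H_0X\to hJ$ shows that $X'\in\A$. By Lemma \ref{salce}, $(\A,\B)$ is a complete cotorsion pair.

Now use the notation of \ref{towers}, and suppose that $E\to(hT^\oplus)[0]$ is a $\Phi(\A)$-precover. Applying $\Lambda H_0$ gives a morphism $g:\overline E\to T^\oplus$ in $\Rep(Q,\mcZ)$. The functor $\Lambda H_0$ is half exact, preserves coproducts, and kills each $c_i(E)$. So every $\varphi_i^{\overline E}$ is epic. Define
$$T'_n=\Img\bigl(\pr_n\,g(i_n)\bigr)\subseteq T_n.$$
Precomposing with the epimorphism $\varphi_{i_n}^{\overline E}$ and using \eqref{push}, we get $T'_n=t_n(T'_{n+1})$. Thus $T'$ is an epic subtower of $T$.

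Let $N$ be any epic subtower of $T$. By \eqref{push}, $c_i(N^\oplus)=0$ for all $i$. Choose an exact sequence $P_1\to P_0\to hN^\oplus\to0$ in $\Rep(Q,\fp\mcZ)$ with $P_0$ and $P_1$ free. View $P=(P_1\to P_0)$ as an object of $\Rep(Q,\C_3)$, placed in degrees $1$ and $0$. Each $\varphi_i^P$ is monic. Since $c_i$ is right exact and $\Lambda$ preserves colimits,
$$\Lambda H_0\,c_i(P)\cong\Lambda c_i(hN^\oplus)\cong c_i(N^\oplus)=0.$$
So $P\in\Phi(\A)$, and the composite $P\to(hN^\oplus)[0]\to(hT^\oplus)[0]$ factors through $E$. Applying $\Lambda H_0$, we see that $N^\oplus\to T^\oplus$ factors through $g$. Hence $N_n\subseteq T_n'$ for all $n$. This makes $T'$ the largest epic subtower of $T$, a contradiction.
\end{proof}

\subsection{Theorem.}\label{classification}
Let $Q$ be a quiver, and let $(\A,\B)$ range over the complete cotorsion pairs in admissible categories.
\begin{enumerate}
\item $(\Phi(\A),\Phi(\A)^\perp)$ is complete for all hereditary $(\A,\B)$ if and only if $Q$ is left scattered.
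\item $(\Phi(\A),\Phi(\A)^\perp)$ is complete for all $(\A,\B)$ if and only if $Q$ is left rooted.
\item $({}^\perp\Rep(Q,\B),\Rep(Q,\B))$ is complete for all $(\A,\B)$ if and only if it is complete for all hereditary $(\A,\B)$, if and only if $Q$ is left rooted.
\end{enumerate}
With `right' in place of `left', statements (1) and (2) hold for $({}^\perp\Psi(\B),\Psi(\B))$, and (3) holds for $(\Rep(Q,\A),\Rep(Q,\A)^\perp)$.

\begin{proof}
Statement (1) is Theorem \ref{complete} together with Proposition \ref{first}. If $Q$ is left rooted, then $(\Phi(\A),\Phi(\A)^\perp)$ is complete by \cite[Theorem A]{DLLX21}, and $\Phi(\A)^\perp=\Rep(Q,\B)$ by \cite[Theorem 7.9]{HJ19}. If $Q$ is not left rooted, Propositions \ref{third} and \ref{second} give the counterexamples needed for (2) and (3). The last assertion follows by duality, since the opposite of an admissible category is admissible.
\end{proof}

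\end{document}
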